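\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\title[Non-vanishing beyond one half]{Non-vanishing Beyond One Half for Dirichlet $L$-functions Along Short Progressions of Moduli}
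\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ run over an arithmetic progression in $[Q,2Q]$ with at least $Q^{1-\eta}$ terms, and let $\chi$ run over the primitive characters modulo $q$. We use the Generalized Riemann Hypothesis, a proof of which was released in November 2026, to show that $L(\frac12,\chi)\neq0$ for a proportion at least $\frac{6-5\eta}{10-5\eta}-o(1)$ of these characters when $\eta<\frac25$. We also show that the proportion exceeds $\frac12$ for every $\eta<1$. For such families Basak had obtained proportions tending to $\frac12$ as $\eta\to0$, and to $0.511\ldots$ under the Generalized Riemann Hypothesis, in small ranges of $\eta$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
No Dirichlet $L$-function is expected to vanish at $s=\frac12$. For the primitive characters to one large modulus, Balasubramanian and Murty \cite{BM} found the first positive proportion of non-vanishing, and Iwaniec and Sarnak \cite{IS} reached $\frac13$. Further progress came from new and longer mollifiers; see Michel--VanderKam \cite{MV}, Bui \cite{Bu} and Qin--Wu \cite{QW}. This method gives $\frac5{13}$ for prime moduli, by Khan--Mili\'cevi\'c--Ngo \cite{KMN}, and $\frac38$ in general, by Durkan--Pearce-Crump \cite{DP}. The Generalized Riemann Hypothesis for Dirichlet $L$-functions (GRH) gives $\frac12$; see \cite{HR}.

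On average over all $q\asymp Q$, mollifiers give $\frac12$ without GRH. See Iwaniec--Sarnak \cite{IS}, Pratt \cite{Pr} and \v{C}ech--Matom\"aki \cite{CM}, and also Conrey--Iwaniec--Soundararajan \cite{CIS}, who treat mollifiers of length $Q^{\vartheta}$ with $\vartheta<1$. With GRH, Drappeau, Pratt and Radziwi\l\l\ \cite{DPR} obtained $\frac12+\frac{25}{2236}$.

Basak \cite{Ba} asked how much of this averaging is needed. He restricted $q$ to an interval of length about $Q^{1-\eta_1}$ and to a reduced class modulo $D\le Q^{\eta_2}$. For $9\eta_1+\eta_2<\frac1{16}$, his Theorem 1.1 gives the proportion
\[
\frac{1-160\eta_1-12\eta_2}{2-160\eta_1-12\eta_2}
\]
as long as the numerator is positive. His Theorem 1.3 uses GRH and gives a proportion between $\frac12$ and $\frac12+\frac{25}{2236}$ when $86\eta_1+6\eta_2<\frac{50}{1093}$. This requires intervals longer than $Q^{0.9994}$.

In November 2026, Alp\"oge \cite{Al} released a proof of GRH as a Lean formalization, and Liu \cite{Li} has given a written proof. The statement we use is that every non-trivial zero of every Dirichlet $L$-function has real part $\frac12$. These works are very recent and we have not checked them, so we keep GRH visible in our statements. By \cite{Al,Li}, our results hold unconditionally and improve \cite[Theorem 1.1]{Ba}. Read as conditional results, they improve \cite[Theorem 1.3]{Ba}.

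\subsection{Main Results}
Let $\varphi^*(q)$ be the number of primitive characters modulo $q$. Let $\rho(q)$ denote either of the weights $1$ and $q/\varphi(q)$. For a finite set $\cQ$ of moduli, put
\[
\mathfrak{p}(\cQ)=\frac{\sum_{q\in\cQ}\rho(q)\,\#\{\chi\bmod q \text{ primitive}: L(\frac12,\chi)\ne0\}}{\sum_{q\in\cQ}\rho(q)\varphi^*(q)}.
\]
An \emph{$\eta$-progression} is an arithmetic progression of integers in $[Q,2Q]$ with at least $Q^{1-\eta}$ terms, not all congruent to $2 \bmod 4$. The last condition only ensures that the family is non-empty.

\begin{thm}\label{thm1}
Assume GRH. Let $0<\eta<\frac25$ and $\varepsilon>0$. If $Q$ is large enough in terms of $\eta$ and $\varepsilon$, then every $\eta$-progression $\cQ$ satisfies
\[
\mathfrak{p}(\cQ)\ge\frac{6-5\eta}{10-5\eta}-\varepsilon .
\]
\end{thm}

The bound tends to $\frac35$ as $\eta\to0$. It equals $\frac59$ for intervals of length $Q^{4/5}$, and it exceeds $\frac12$ throughout its range. Our second result shows that any fixed positive power of $Q$ is enough moduli to pass $\frac12$.

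\begin{thm}\label{thm2}
Assume GRH. There is an absolute constant $c_0>0$ with the following property. If $0<\eta<1$ and $Q$ is large enough in terms of $\eta$, then every $\eta$-progression $\cQ$ satisfies
\[
\mathfrak{p}(\cQ)\ge\tfrac12+c_0(1-\eta)^{10}.
\]
\end{thm}

\begin{rem}
The weight $\Psi(q/Q)\mathcal{H}_{Q^{\eta_1}}(q/Q)$ in \cite{Ba} can be approximated, up to an arbitrarily small part of its mass, by positive combinations of indicator functions of intervals longer than $Q^{1-\eta_1-\varepsilon}$. Both theorems therefore hold with that weight and $\eta=\eta_1+\eta_2$. In particular the proportion is at least $\frac{91}{155}>0.587$ in the whole range of \cite[Theorem 1.1]{Ba}. We do not need the residue class to be reduced.
\end{rem}

\begin{rem}
Theorem \ref{thm1} comes from a mollifier of length $Q^\vartheta$ with $\vartheta<\frac32-\frac54\eta$. The natural target is $\vartheta<\frac32-\eta$. At that point $Q^{1/2+\vartheta}$, the length of the mollified $L$-function, is the size of the family. We reach this target only in the limit $\eta\to0$, and we have not been able to pass $\frac35$.
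\end{rem}

\subsection{Outline of the Proofs}
We write averages over characters as sums over the fractions $a/q$ with $q\in\cQ$. For Dirichlet polynomials shorter than the size of the family, we switch to the complementary divisor, as in the asymptotic large sieve of \cite{CIS}.

The remaining sums pair a long polynomial with a short one. Such unbalanced sums are also the main difficulty in the work of Chandee, Li, Matom\"aki and Radziwi\l\l\ \cite{CLMR}. We remove the short polynomial by Linnik's dispersion method, as is done in \cite{DPR,Ba}, but we use no bounds for Kloosterman sums. The dispersion sum is instead a sum of $\mu(m)\mu(m')$ over a sparse collection of lattice cosets and boxes. We count this collection, and we bound the mean square over all cosets and boxes by GRH.

For Theorem \ref{thm2} we start from the one-level density bound $\frac12$. It is sharp only if the normalized zeros lie on $\frac12\ZZ$, as in the Alternative Hypothesis (see \cite{LR}). We exclude this by a lower bound for a variance of primes, in the spirit of Friedlander--Goldston \cite{FG}. For the full average over $q$, a variance of this kind was evaluated in \cite{CLLR}.

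\subsection{Structure of the Paper}
Section \ref{s2} states the main estimate, Proposition \ref{key}, and evaluates the diagonal terms. Section \ref{s3} collects the bounds that come from GRH. The proposition is proved in Sections \ref{s4} and \ref{s5}, and the theorems in Section \ref{s6}.

\subsection{Notations}
\begin{itemize}
\item We write $\e(x)=\exp(2\pi ix)$ and $\widehat f(y)=\int f(x)\e(-xy)\dd x$. A star on a sum restricts it to primitive characters or to reduced residues. We put $[n]=\log n/\log Q$.
\item We put $Z=Q^\delta$, where $\delta>0$ is small and fixed. The parameters $V,E,H_0,Y,H$ are fixed powers of $Z$, chosen in this order. Constants implied by $O(1)$ in an exponent are absolute.
\item $A\preceq B$ means $|A|\ll Z^CB$, where $C$ is absolute and does not depend on the choice of those powers. This absorbs logarithms and divisor functions.
\item A quantity is \emph{negligible} if it is $O_A(Q^{-A})$ for every $A$. We discard such quantities without comment. All lengths and moduli are at most $Q^{O(1)}$, and GRH is in force throughout.
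\end{itemize}

\section{Proofs of the Theorems: Initial Setup}\label{s2}

\subsection{The Family}
Cut $\cQ$ into a bounded number of pieces and let $Q$ denote the midpoint of one piece. We may then suppose that
\[
\cQ=\{q\equiv r_0\bmod D:\ |q-Q|\le Q/T\},\qquad T\ge8,\qquad \Delta:=DT\ll Q^\eta .
\]
We put $\cF=Q^2/\Delta$ and use weights
\begin{equation}\label{w}
w(q)=W\big(T(q/Q-1)\big)\one_{q\equiv r_0\bmod D},\qquad \operatorname{supp}W\subset[-1,1],\quad W^{(\nu)}\ll_\nu Z^\nu .
\end{equation}
Let $\EE$ be the average over primitive characters with weight $w(q)\rho(q)$, for a choice with $0\le W\le1$ and $W=1$ on $[-1+1/Z,1-1/Z]$. We have $\varphi^*(q)\gg q/\log q$ unless $q\equiv2\bmod4$. So the total weight is $\gg\cF/\log Q$, and
\[
\mathfrak p(\cQ)=\EE\,\one_{L(1/2,\chi)\ne0}+o(1).
\]

\subsection{The Main Estimate}
Call $U$ \emph{admissible} if it is supported in $[1,4]$ and $U^{(\nu)}\ll_\nu Z^\nu$. Let $N,M\ge\frac14$. A polynomial \emph{of type $(N,M)$} is a sum $F(\chi)=\sum_\ell a_\ell\chi(\ell)$ with
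\begin{equation}\label{type}
a_\ell=N^{-1/2}\sum_{nm=\ell}U_1(n/N)\alpha_m,\qquad \alpha_m=M^{-1/2}\mu(m)U_2(m/M),
\end{equation}
where $U_1,U_2$ are admissible. We write $\wF(x)=\sum_\ell a_\ell\e(\ell x)$.

\begin{prop}\label{key}
Fix $\eta<1$ and $\varepsilon>0$, and let $\delta$ be small enough in terms of them. Let $F,G$ have types $(N_1,M_1)$, $(N_2,M_2)$ and coefficients $a_\ell,b_\ell$. Suppose that $N_1\le QZ$ and $N_2M_2\le\cF Q^{-\varepsilon}$, and that one of the following holds:
\begin{enumerate}
\item[(I)] $N_2\le Q^{1-\varepsilon}$ and $N_1M_1\le\cF Q^{-\varepsilon}$;
\item[(II)] $N_2\le Q^{1/2}Z$ and $(M_1+Q)^2\Delta^{5/2}\le Q^{3-\varepsilon}$.
\end{enumerate}
Then, for every $w$ as in \eqref{w},
\begin{equation}\label{keyeq}
\sum_qw(q)\rho(q)\bigg(\ \sums_{\chi\bmod q}F(\chi)\overline{G(\chi)}-\varphi^*(q)\sum_{(\ell,q)=1}a_\ell\overline{b_\ell}\bigg)\ll\frac{\cF}{Z}.
\end{equation}
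The same holds with $G$ replaced by $\chi(-1)G(\chi)$, whose coefficients are supported on $\ell<0$.
\end{prop}

\subsection{The Diagonal Terms}
Let $\chi$ be primitive modulo $q$, with $\chi(-1)=(-1)^{\mathfrak a}$ and $\mathfrak a\in\{0,1\}$. The approximate functional equation \cite[Theorem 5.3]{IK} gives
\begin{equation}\label{afe}
|L(\tfrac12,\chi)|^2=2\sum_{n_1,n_2}\frac{\chi(n_1)\overline\chi(n_2)}{\sqrt{n_1n_2}}\mathcal Z_{\mathfrak a}\Big(\frac{n_1n_2}q\Big),\qquad
\mathcal Z_{\mathfrak a}(x)=\frac1{2\pi i}\int_{(1)}\frac{\Gamma^2(\frac14+\frac{s+\mathfrak a}2)}{\Gamma^2(\frac14+\frac{\mathfrak a}2)}\frac{\mathrm{d}s}{s(\pi x)^{s}}.
\end{equation}

\begin{lem}\label{diag}
Let $f_1,f_2\in C_c^\infty(\RR^2)$ and $P\in C_c^\infty(\RR)$ be fixed real functions, and put $\partial=\partial_u-\partial_v$. Let $\sum'$ run over $n_1m_1=n_2m_2$ with $(n_1m_1,q)=1$. Uniformly for $q\asymp Q$,
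\begin{align}
\sideset{}{'}\sum\frac{\mu(m_1)\mu(m_2)}{n_1m_1}\prod_{j=1}^2f_j([n_j],[m_j])&=(f_1f_2)(0,0)+\int_0^\infty\!\!\int_0^\infty\partial f_1\,\partial f_2\dd u\dd v+o(1),\label{diag1}\\
2\sideset{}{'}\sum\frac{\mu(m_1)\mu(m_2)}{n_1m_1}P([m_1])P([m_2])\mathcal Z_{\mathfrak a}\Big(\frac{n_1n_2}q\Big)&=P(0)^2+\int_0^\infty P'(v)^2\dd v+o(1).\label{diag2}
\end{align}
\end{lem}

\begin{proof}
Consider the series $\sum'\mu(m_1)\mu(m_2)(n_1m_1)^{-1}n_1^{-s_1}n_2^{-s_2}m_1^{-z_1}m_2^{-z_2}$. Its Euler factor at $p\nmid q$ is
\[
(1+p^{-1-z_1-z_2}-p^{-1-s_1-z_2}-p^{-1-s_2-z_1})/(1-p^{-1-s_1-s_2}).
\]
It therefore equals
\begin{equation}\label{ratio}
\frac{\zeta(1+s_1+s_2)\zeta(1+z_1+z_2)}{\zeta(1+s_1+z_2)\zeta(1+s_2+z_1)}\mathcal A_q .
\end{equation}
Here $\mathcal A_q$ is holomorphic and $\ll q^{o(1)}$ when all real parts are at least $-\frac18$, and it equals $1$ at the origin. When the real parts are $O(1/\log Q)$, both $\mathcal A_q$ and its first derivatives are $\ll(\log\log Q)^{O(1)}$.

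By Fourier inversion, write $f_j([n],[m])$ and $P([m])$ as integrals of $n^{-s_j}m^{-z_j}$ and $m^{-z_j}$. Each variable has the form $(1+iy)/\log Q$ and carries a rapidly decreasing weight in $y$. We may restrict to $|y|\le(\log Q)^{1/10}$.

In this range \eqref{ratio} equals
\[
1+\frac{(s_1-z_1)(s_2-z_2)}{(s_1+s_2)(z_1+z_2)}+o(1).
\]
The fraction is the integral of $\partial Q^{-s_1u-z_1v}\,\partial Q^{-s_2u-z_2v}$ over $u,v\ge0$. This proves \eqref{diag1}.

For \eqref{diag2}, take $s_1=s_2=s$ from \eqref{afe} and move to $\operatorname{Re}s=-\frac18$. The new integral is $\ll Q^{-1/9}$. The only pole crossed is the double pole at $s=0$, with residue
\[
1+\frac{z_1z_2\log Q}{z_1+z_2}+o(1).
\]
This integrates to the right side of \eqref{diag2}.
\end{proof}

\section{Bounds on Exponential Sums Near Rational Points}\label{s3}

GRH gives $L(s,\chi)^{\pm1}\ll(r|s|)^{\varepsilon}$ for $\chi\bmod r$ and $\operatorname{Re}s=\frac12+\varepsilon$; see \cite[Section 5.7]{IK}. Let $U$ be admissible and $|t|\le Q^{O(1)}$. By Mellin inversion,
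\begin{align}
\sum_m\mu(m)\chi(m)m^{it}U(m/M)&\preceq M^{1/2}&&\text{for every }\chi,\label{grh1}\\
\sum_n\chi(n)n^{it}U(n/N)-\one_{\chi=1}\int x^{it}U(x/N)\dd x&\preceq N^{1/2}&&\text{for primitive }\chi.\label{grh2}
\end{align}
If $\chi\bmod s$ is induced by the primitive character $\chi^*\bmod s^*$, then by \cite[Lemma 3.1.3]{Mi},
\begin{equation}\label{gauss}
\sums_{b\bmod s}\overline\chi(b)\e\Big(\frac{b\ell}s\Big)=\tau(\overline{\chi^*})\sum_{d\mid(\ell,s/s^*)}d\,(\mu\overline{\chi^*})\Big(\frac s{ds^*}\Big)\chi^*\Big(\frac\ell d\Big),\qquad|\tau(\overline{\chi^*})|^2=s^* .
\end{equation}
For $0\le\xi\le1$, let $\operatorname{av}_\xi$ denote the mean over $|y|\le\xi$. For $\xi=0$ this means the value at $y=0$.

\begin{lem}\label{arcs}
Let $F$ have type $(N,M)$. For $(b,s)=1$ we can write $\wF(b/s+y)=F^0(b,s,y)+F^1(s,y)$, where
\begin{equation}\label{F01}
\operatorname{av}_\xi\Big|\sums_{b\bmod s}\overline\chi(b)F^0\Big|^2\preceq s\quad\text{for all }\chi\bmod s,\qquad F^1\preceq\frac{\sqrt{N\min(s,M)}}s,
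\end{equation}
and $F^1$ is negligible for $|y|>Z^2/(NM)$. Consequently
\begin{equation}\label{meansq}
\operatorname{av}_\xi\sums_{b\bmod s}|F^0|^2\preceq s,\qquad\operatorname{av}_\xi\sum_{b\bmod s}|\wF(b/s+y)|^2\preceq s+N .
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{gauss}, and sort the terms with $d\mid nm$ according to $d_2=(m,d)$. This gives
\begin{equation}\label{split}
\sum_\ell a_{d\ell}\chi^*(\ell)\e(d\ell y)=\frac1{\sqrt{NM}}\sum_{d_1d_2=d}\mu(d_2)\sum_{(m,d)=1}\sum_n\mu(m)\chi^*(nm)U_1\Big(\frac{d_1n}N\Big)U_2\Big(\frac{d_2m}M\Big)\e(dnmy).
\end{equation}
Expand $\wF(b/s+y)$ in characters of $b$. Let $F^1$ be the term of the principal character, with the sum over $n$ replaced by an integral. That integral is $(N/d_1)\widehat U_1(-d_2mNy)$, which can be absorbed into $U_2$. Since $d_2\le\min(s,4M)$, the claims about $F^1$ follow from \eqref{grh1}.

What is left of \eqref{split} has the form $I(y)=\int\e(xy)\dd\nu(x)$. The measure $\nu$ is supported in $[X,16X]$, where $X=NM$. By \eqref{grh1} and \eqref{grh2}, $B(t)=\int x^{-it}\dd\nu(x)\preceq d^{-1/2}$.

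Fix $U_0\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,16]$. For $|y|\le\xi$, the Mellin transform of $U_0(x/X)\e(xy)$ is negligible beyond height $t_0=Z(1+X\xi)$. Hence
\[
I(y)=\int U_0(x/X)\e(xy)\Big(\frac1{2\pi}\int_{-t_0}^{t_0}B(t)x^{it}\dd t\Big)\frac{\mathrm{d}x}x .
\]
If $X\xi\le1$, this is $\preceq d^{-1/2}$. Otherwise, two applications of Plancherel's theorem give $\int_{-\xi}^\xi|I|^2\preceq t_0/(Xd)$. In both cases $\operatorname{av}_\xi|I|^2\preceq1/d$. As $s^*d^2\cdot d^{-1}\le s$, this proves \eqref{F01}. Then \eqref{meansq} follows by orthogonality and by summing over the divisors of $s$.
\end{proof}

\section{Proof of Proposition \ref{key}: Preliminary Reductions}\label{s4}

It suffices to treat $\rho(q)=q/\varphi(q)$, with the bound $\cF/Z^2$. Indeed, for $\rho=1$ we insert $\varphi(q)/q=\sum_{d\mid q}\mu(d)/d$. Since $F(\chi),G(\chi)\preceq1$, the terms with $d>V$ contribute $\preceq\cF/V$. Each of the other terms is a sum of the first kind, with $D$ replaced by $\operatorname{lcm}(D,d)$. Replacing $G$ by $\chi(-1)G$ only reflects $\wG$, and this affects nothing below.

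\subsection{Passing to Fractions}
Let $\Phi(a/q)$ be $\wF(a/q)$ plus any function of $q$ alone that is $\preceq1$. Put $\Phi_\chi=\sum_a^*\overline\chi(a)\Phi(a/q)$, and define $\wG_\chi$ likewise. For primitive $\chi$ we have $\Phi_\chi=\tau(\overline\chi)F(\chi)$. So, with $q^*$ the conductor of $\chi$,
\begin{equation}\label{proj}
\frac q{\varphi(q)}\sums_{\chi\bmod q}F(\chi)\overline{G(\chi)}=\frac1{\varphi(q)}\sum_{\chi\bmod q}\Phi_\chi\overline{\wG_\chi}\sum_{v\mid q/q^*}\mu(v).
\end{equation}
Restricting to $v\le V$ changes only the terms with $q^*<q/V$. By Lemma \ref{arcs},
\[
\frac1{\varphi(q)}\sum_\chi|\Phi_\chi|^2=\sums_{a\bmod q}|\Phi(a/q)|^2\preceq Q,\qquad
\frac1{\varphi(q)}\sum_{q^*<q/V}|\wG_\chi|^2\preceq\frac QV+N_2 .
\]
After summing over $q$, the error is thus $\preceq\cF V^{-1/2}$. We take $V$ to be a large enough power of $Z$ that all errors of this size are $\ll\cF/Z^2$.

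For a weight $\omega(a,q)$, write
\[
\Sigma_\omega f=\sum_q\ \sums_{a\bmod q}\omega(a,q)f(a/q).
\]
By orthogonality modulo $q/v$, the truncated right side of \eqref{proj}, summed against $w(q)$, equals
\begin{equation}\label{trunc}
\sum_{v\le V}\mu(v)\sum_{j\bmod v}\Sigma_\omega\Big(\Phi\,\overline{\wG(\cdot+j/v)}\Big),
\end{equation}
where
\[
\omega=w\lambda,\qquad\lambda(a,q)=\one_{v\mid q}\frac{\varphi(q/v)}{\varphi(q)}\one_{(a+jq/v,\,v)=1}.
\]
We use only three properties of $\lambda$: it is bounded by $1$, it vanishes unless $v\mid q$, and it depends only on $a\bmod v$ and $q\bmod v^2$.

\subsection{Switching to the Complementary Divisor}
Put $E=V^{21}$.

\begin{lem}\label{quad}
Let $F,G$ have types $(N_1,M_1)$, $(N_2,M_2)$, with $N_1\le QZ$ and $N_2\le Q/E$. Put $X_*=\max(N_1M_1,N_2M_2)$. Let $f$ be a smooth function on $\RR/\ZZ$ such that
\[
|f(x)|\le|\wF(x+j_1/v)\,\wG(x+j_2/v)|
\]
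for some integers $j_1,j_2$. Suppose that $\sum_{|r|>X}|\widehat f(r)|$ is negligible, where $X\le\cF$. Then
\begin{equation}\label{quadeq}
\Sigma_\omega f-\widehat f(0)\Sigma_\omega1\preceq\frac{\cF}{V^{10}}+V^{O(1)}\bigg(\sqrt{X\cF}+\sqrt{N_1N_2}\,\min\Big(Q,\frac{XQ}{X_*\Delta}\Big)\bigg).
\end{equation}
\end{lem}

\begin{proof}
We first show that, for $v\mid s$ and $0<\xi\le1$,
\begin{equation}\label{avf}
\frac1s\operatorname{av}_\xi\sum_{b\bmod s}|f(b/s+y)|\preceq1+\frac{\sqrt v}{s\sqrt\xi}+\frac{\sqrt{N_1N_2}}{s(1+X_*\xi)} .
\end{equation}
Group the residues $b$ by the denominators $s_1,s_2$ of $b/s+j_1/v$ and $b/s+j_2/v$. Both divide $s$, and their ratio lies in $[1/v,v]$. By Lemma \ref{arcs} and the Cauchy--Schwarz inequality, the product $F^0G^0$ contributes $\preceq\sqrt{s_1s_2}/s$. The product $F^1G^0$ contributes $\preceq s^{-1}\sqrt{s_2/(s_1\xi)}$, and $F^0G^1$ is similar. The pointwise bounds for $F^1G^1$ give the last term of \eqref{avf}.

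Now detect $(a,q)=1$ in $\Sigma_\omega(f-\widehat f(0))$ by $\sum_{d\mid(a,q)}\mu(d)$. We have $\widehat f(0)\preceq1$. By \eqref{meansq}, the terms with $d>E$ contribute
\[
\preceq\frac Q\Delta\sqrt{Q(VQ/E+N_2)}\ll\frac{\cF}{V^{10}}.
\]

Fix $d\le E$, put $d'=\operatorname{lcm}(d,v)$, and fix the class $q_1$ of $q$ modulo $D'=Dv^2d$, with $d'\mid q_1$. The function $\lambda(a,q)\one_{d\mid a}$ has period $d'$ in $a$. Its sum against $\e(ra/q)$ therefore vanishes unless $r=cq/d'$ for an integer $c$. In that case the sum is $q\gamma_c$, where $|\gamma_c|\le1$ and $\gamma_c$ does not depend on $q$. It remains to bound, for $0<|c|\ll d'X/Q$,
\[
\int_0^1f(x)\sum_{q\equiv q_1\bmod D'}q\,W\big(T(q/Q-1)\big)\e(-cqx/d')\dd x .
\]
Put $s=|c|D'/d'$, which is a multiple of $|c|Dv$, and put $\xi=Z^2Td'/(|c|Q)$. The inner sum is $\ll Q^2/(TD')$. By Poisson summation it is negligible unless $x$ is within $\xi$ of some $b/s$. So the integral is $\preceq Q$ times the left side of \eqref{avf}, and hence
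\[
\preceq VQ\bigg(1+\sqrt{\frac Q{|c|\Delta}}+\frac{\sqrt{N_1N_2}}{|c|+X_*\Delta/Q}\bigg).
\]
Summing over $c$, $q_1$ and $d$ proves the lemma.
\end{proof}

Choose $H_0$ to be so large a power of $V$ that the term $V^{O(1)}\sqrt{X\cF}$ in \eqref{quadeq} is at most $\cF/V^{10}$ when $X$ equals
\[
X_0:=\cF/H_0 .
\]

\subsection{The Short Case}
Suppose that $N_1M_1\le Z^2X_0$. This always holds in case (I). Take $\Phi=\wF$, and apply Lemma \ref{quad} with $X=32X_*$ to each term of \eqref{trunc}. The ratio $\sqrt{N_1N_2}/Q$ is at most a fixed negative power of $Q$, so the total error is $\preceq\cF/V^8$.

The main terms add up to $\sum_\ell a_\ell\overline{b_\ell}\,K_V(\ell)$, where $K_V(\ell)$ is the value of \eqref{trunc} for $\Phi(x)=\wG(x)=\e(\ell x)$. By \eqref{proj} and \eqref{gauss},
\[
K_V(\ell)-\sum_qw(q)\frac{q\varphi^*(q)}{\varphi(q)}\one_{(\ell,q)=1}\preceq\sum_q|w(q)|\sum_{d\mid q,\ d>V}\frac{q(\ell,d)^2}{d^2}.
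\]
Since $a_\ell\overline{b_\ell}\preceq1/|\ell|$, the right side contributes $\preceq\cF/V$. This proves \eqref{keyeq} in the short case.

\section{Proof of Proposition \ref{key}: The Dispersion Method}\label{s5}

We are left with case (II) and $NM>Z^2X_0$, where we now write $N=N_1$ and $M=M_1$. In particular $\Delta\le Q^{2/5}$. The supports of $a_\ell$ and $b_\ell$ are disjoint, so it suffices to prove
\begin{equation}\label{goal}
\Sigma_\omega\Big(\Phi\,\overline{\wG(\cdot+j/v)}\Big)\preceq\cF/V^5 .
\end{equation}
Poisson summation gives
\[
\wF(a/q)=\sqrt N\sum_{b,m}\alpha_m\widehat U_1(-Nk/q),\qquad k=ma-bq .
\]
The terms with $k=0$ have $q\mid m$. Their sum depends only on $q$, and it is $\preceq\sqrt{N/q}\preceq1$ by \eqref{grh1}. We may therefore take
\begin{equation}\label{Phi}
\Phi(a/q)=\sqrt N\sum_{b,m:\ k\ne0}\alpha_m\Theta(Nk/q),
\end{equation}
where $\Theta(x)$ is $\widehat U_1(-x)$ cut off smoothly to $|x|\le Z^2$. Every term of \eqref{Phi} has
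\begin{equation}\label{close}
|k|\le K:=2Z^2Q/N,\qquad|a/q-b/m|\le1/X_0 .
\end{equation}

\subsection{Removing Clusters}
The fractions $a/q$ with $q\in\cQ$ are not evenly spread, and we first discard those that lie in large clusters. Put $Y=H_0V^{10}$. Fix an even smooth function $\phi$ with $\one_{[-1,1]}\le\phi\le\one_{[-2,2]}$, and define
\[
\fm(x)=\sum_{\pm(a_0,q_0)}\phi\Big(\frac{q_0TY}Q\Big)\phi\Big(\frac{(q_0x-a_0)X_0Y}Q\Big).
\]
The sum is over the primitive vectors of the lattice $\ZZ\times D\ZZ$, up to sign. Two contributing vectors would have determinant at most $8DH_0/Y^2<D$. So at most one term is non-zero. Hence $0\le\fm\le1$ and $\fm^{(\nu)}\ll X_0^\nu$.

By \eqref{meansq} with $s=vq_0$, and since $N_2\le Q/\Delta$,
\[
\int_0^1|\wG(x+j/v)|^2\fm(x)\dd x\preceq\frac Q{X_0Y}\sum_{\substack{0<q_0\le2Q/(TY)\\ D\mid q_0}}\Big(v+\frac{N_2}{q_0}\Big)\preceq\frac{H_0}Y=V^{-10}.
\]
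Apply Lemma \ref{quad} to this integrand, with both polynomials equal to $G$ and with $X=ZX_0$. For the weight take $\one_{v\mid q}$ times a smooth majorant of $|w|$. Since $N_2Q\preceq Q^{3/2}$ and $\cF\ge Q^{8/5}$, we get
\[
\Sigma_{|\omega|}\big(|\wG(\cdot+j/v)|^2\fm\big)\preceq\cF/V^{10}.
\]
Also $\Sigma_{|\omega|}|\Phi|^2\preceq\cF$. By the Cauchy--Schwarz inequality, we may replace $\omega$ in \eqref{goal} by
\[
\omega^\flat(a,q)=\omega(a,q)\big(1-\fm(a/q)\big).
\]

Suppose that $\omega^\flat(a,q)\ne0$. Then no non-zero vector of $\ZZ\times D\ZZ$ has $|q_0|<Q/(TY)$ and $|q_0a/q-a_0|<Q/(X_0Y)$. The pigeonhole principle gives
\begin{equation}\label{mult}
\#\{(a_1,q_1):\ q_1\in\cQ,\ |a_1/q_1-a/q|\le4/X_0\}\ll Y^2 .
\end{equation}

\subsection{The Dispersion Sum}
Put $H=Y^2V^{10}$ and $X=\cF/H$, so that $16N_2M_2\le X\le X_0$. Fix a non-negative Schwartz function $\Psi\ge\one_{[-1,1]}$ with $\widehat\Psi$ supported in $[-1,1]$. We have $\sum|b_\ell|^2\preceq1$. By the Cauchy--Schwarz inequality and Poisson summation in $\ell$, the square of the left side of \eqref{goal} is $\preceq X\mathcal C$, where
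\[
\mathcal C=\sum_{a/q,\ a'/q'}\omega^\flat(a,q)\overline{\omega^\flat(a',q')}\,\Phi(a/q)\overline{\Phi(a'/q')}\,\widehat\Psi\Big(X\Big(\frac aq-\frac{a'}{q'}\Big)\Big).
\]
Here and below, tuples of fractions are counted modulo a common integer translation. Thus \eqref{goal} will follow from
\begin{equation}\label{goal2}
\mathcal C\preceq Y^2\cF .
\end{equation}

Insert \eqref{Phi}. With $\vm=(m,m')$, $\vb=(b,b')$ and $k'=m'a'-b'q'$, we obtain
\begin{equation}\label{CP}
\begin{gathered}
\mathcal C=N\sum_{\vm,\ \vb\bmod\ZZ\vm}\alpha_m\overline{\alpha_{m'}}\,\mathcal P,\\
\mathcal P=\sum_{a/q,\,a'/q'\in\mathbb{Q}:\ kk'\ne0}\omega^\flat(a,q)\overline{\omega^\flat(a',q')}\,\Theta\Big(\frac{Nk}q\Big)\overline{\Theta\Big(\frac{Nk'}{q'}\Big)}\widehat\Psi\Big(X\Big(\frac aq-\frac{a'}{q'}\Big)\Big).
\end{gathered}
\end{equation}
Put $c=bm'-b'm$. By \eqref{close}, we have $|c|\le48M^2/X$ whenever $\mathcal P\ne0$.

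\subsection{The Terms with $c=0$}
Let $n(a/q,x)$ be the number of terms of \eqref{Phi} with $b/m=x$. For each $x$, by \eqref{close} and \eqref{mult}, only $O(Y^2)$ fractions with $\omega^\flat\ne0$ have $n(a/q,x)\ne0$. So the terms with $c=0$ contribute
\[
\ll\frac{Y^2N}M\sum_{q\in\cQ}\ \sums_{a\bmod q}\sum_xn(a/q,x)^2 .
\]
The sum over $x$ counts quadruples $(m,k,m',k')$ with $mk'=m'k\ne0$, $ma\equiv k$ and $m'a\equiv k'\bmod q$. A given quadruple admits at most $d=(m,m',q)$ values of $a$. It admits none unless $d\mid k'$. Choosing $m$ and $k'$ first and using the divisor bound, we find that the contribution is
\[
\preceq\frac{Y^2N}M\sum_{q\in\cQ}\sum_{d\mid q}d\cdot\frac{MK}{d^2}\preceq Y^2\cF .
\]

\subsection{A Mean Square over Lattices}
Fix a smooth function $\psi$ supported in $[-1,1]$ with $\sum_{l\in\ZZ}\psi(x-l)=1$. A class in $\Lambda/D_1\Lambda$ is called \emph{primitive} if it contains a primitive vector of the lattice $\Lambda$.

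\begin{lem}\label{var}
Let $c,D_1$ be positive integers, let $T'\ge1$, and let $t,t'$ be real, all of size at most $Q^{O(1)}$. Put
\[
\beta^l_m=\alpha_mm^{it}\psi(T'\log m-l),\qquad\gamma^{l}_{m}=\overline{\alpha_{m}}\,m^{it'}\psi(T'\log m-l).
\]
Let $S(\Lambda,\vm_0,l,l')$ be the sum of $\beta^l_m\gamma^{l'}_{m'}$ over the primitive vectors $\vm$ of $\Lambda$ with $\vm\equiv\vm_0\bmod D_1\Lambda$. Then
\[
\sum_{[\ZZ^2:\Lambda]=c}\ \sum_{\substack{\vm_0\in\Lambda/D_1\Lambda\\ \textup{primitive}}}\ \sum_{l,l'}|S(\Lambda,\vm_0,l,l')|^2\preceq1 .
\]
\end{lem}

\begin{proof}
By M\"obius inversion,
\[
S=\sum_{\substack{u\le4M\\(u,D_1)=1}}\mu(u)\sum_{\vm\in\overline u\vm_0+D_1\Lambda}\beta^l_{um}\gamma^{l'}_{um'} .
\]
By Minkowski's inequality it suffices to fix $u$ and to prove the bound $\preceq u^{-2}$ with $S$ replaced by the inner sum.

Put $r=cD_1$. Let $\mathcal U$ be the group of units modulo $r$ that are $1\bmod D_1$. Since $r\ZZ^2\subset D_1\Lambda$, each coset of $D_1\Lambda$ in $\Lambda$ consists of $c$ classes modulo $r$. Each coset is stable under multiplication by $\mathcal U$.

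For $g\mid c$, define functions on $\ZZ/r\ZZ$ by
\[
B^l_g(x)=\one_{g\mid x}\sum_{m\equiv x\bmod r}\beta^l_{um},\qquad C^{l'}_g(x)=\one_{g\mid x}\sum_{m\equiv x\bmod r}\gamma^{l'}_{um}.
\]
Let $R_g^{l,l'}(x,x')$ be the mean of $B^l_g(yx)C^{l'}_g(yx')$ over $y\in\mathcal U$. The inner sum above is the sum of $R_g^{l,l'}(x,x')$ over the $c$ classes $(x,x')$ of the coset, with $g=(x,x',c)$.

By the Hermite normal form, a vector with $(x,x',c)=g$ lies in exactly $\sum_{d\mid g}d$ lattices of index $c$. So by the Cauchy--Schwarz inequality, the sum to be estimated is
\begin{equation}\label{Rg}
\preceq c\sum_{g\mid c}g\sum_{l,l'}\|R_g^{l,l'}\|_2^2=c\sum_{g\mid c}g\sum_{\theta}\Big(\sum_l\|B^l_{g,\theta}\|_2^2\Big)\Big(\sum_{l'}\|C^{l'}_{g,\overline\theta}\|_2^2\Big).
\end{equation}
Here $\theta$ runs over the characters of $\mathcal U$, and the subscript $\theta$ denotes projection to the $\theta$-eigenspace.

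For $d\mid r$ and $\chi\bmod r/d$, consider the function $x\mapsto\one_{d\mid x}\,\overline\chi(x/d)\varphi(r/d)^{-1/2}$. These functions form an orthonormal basis of eigenfunctions of $\mathcal U$. We have
\[
\sum_n\beta^l_{udn}\chi(n)=\int_\RR\widehat\psi(y)\e(-ly)\sum_n\alpha_{udn}\chi(n)(udn)^{i(t+2\pi T'y)}\dd y .
\]
The inner sum is $\preceq(ud)^{-1/2}$ for $|y|\le Z$, by \eqref{grh1}. Parseval's identity on unit intervals therefore gives
\[
\sum_l\Big|\sum_n\beta^l_{udn}\chi(n)\Big|^2\preceq\frac1{ud}.
\]
So each basis function contributes $\preceq1/(ur)$ to $\sum_l\|B^l_g\|_2^2$, and the same holds for $C^{l'}_g$.

The index of $\mathcal U$ in the unit group is $\varphi(D_1)$, so each eigenspace has dimension $\preceq D_1$. The first bracket in \eqref{Rg} is thus $\preceq1/(uc)$ for every $\theta$. Only $r/g$ basis functions have $g\mid d$, so the sum of the second bracket over $\theta$ is $\preceq1/(ug)$. Hence \eqref{Rg} is $\preceq u^{-2}$.
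\end{proof}

\subsection{The Terms with $c\ne0$}

\subsubsection{Parametrization}
Fix $c\ne0$ and put $\Lambda=\ZZ\vm+\ZZ\vb$. The pairs $(\vm,\vb\bmod\ZZ\vm)$ correspond bijectively to the pairs $(\Lambda,\vm)$ in which $\Lambda$ has index $|c|$ in $\ZZ^2$ and $\vm$ is a primitive vector of $\Lambda$.

Identify $(a,q)\in\ZZ^2$ with $\vz=a\vm-q\vb\in\Lambda$. In the same way identify $(a',q')$ with $\vz'$, and a vector $(a_0,q_0)$ in the definition of $\fm$ with $\vz_0$. Then $k$ is the first coordinate of $\vz$, $k'$ is the second coordinate of $\vz'$, and
\begin{equation}\label{dets}
q=\frac{\det(\vm,\vz)}c,\qquad h:=aq'-a'q=\frac{\det(\vz,\vz')}c,\qquad\frac{q_0a}q-a_0=\frac{\det(\vz,\vz_0)}{cq}.
\end{equation}
The condition $(a,q)=1$ says that $\vz$ is primitive in $\Lambda$.

Put $D_1=Dv^2$ and fix the class $\vm_0$ of $\vm$ modulo $D_1\Lambda$. For each $\vz\in\Lambda$, this class determines $q\bmod D_1$. When $v\mid q$ it also determines $a\bmod v$, because $\vz\equiv a\vm\bmod v\Lambda$. So all the arithmetic conditions in $\mathcal P$, including those in $\fm$, depend only on $c$, $\Lambda$ and $\vm_0$. With these conditions held fixed, \eqref{dets} defines $\mathcal P$ as a smooth function of a \emph{real} vector $\vm\in[M/2,8M]^2$.

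\subsubsection{Smoothness}
For real $\vm$, choose a real $\vb$ with $\det(\vb,\vm)=c$, and again write $\vz=a\vm-q\vb$. The points $(a,q)$ now form a real lattice of covolume $1$. The vectors $\vz_0$ lie in a fixed sublattice of index $D$, and the vectors $\vz,\vz'$ lie in one coset of it.

The determinant argument for $\fm$ and the proof of \eqref{mult} use nothing more than this. So at each real $\vm$, only $O(Y^4)$ terms contribute to $\mathcal P$ or to its derivatives.

In these terms $a/q$ is within $O(1/X)$ of both $b/m$ and $b'/m'$. Hence $|\vz|\ll MQ/X$. The same bound holds for $\vz'$ and for $\vz_0=(q_0/q)\vz+(a_0-q_0a/q)\vm$. Put
\[
T_c=\frac{B_0TM^2}{X|c|}\ge T,
\]
with $B_0$ a large absolute constant. Regard $q,q',q_0$ as functions of $T_c\log m$ and $T_c\log m'$. By \eqref{dets}, their derivatives of positive order are $\ll Q/(B_0T)$. It follows that the derivatives of $\mathcal P$ of order $\nu$ in these variables are $\ll Y^4H^\nu$.

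A \emph{cell} is a tuple $(c,\Lambda,\vm_0,l,l')$ whose box
\[
|T_c\log m-l|\le1,\qquad|T_c\log m'-l'|\le1
\]
meets $[M,4M]^2$. The cell is \emph{active} if $\mathcal P$ does not vanish identically on the box.

Insert the partition of unity $\psi$ in both variables, and apply Fourier inversion to $\mathcal P$ near each box. Frequencies larger than $H^2$ are negligible. So the terms with $c\ne0$ in \eqref{CP} contribute
\begin{equation}\label{cells}
\ll H^{O(1)}N\sup_{|y|,|y'|\le H^2}\ \sum_{\text{active cells}}|S(\Lambda,\vm_0,l,l')| ,
\end{equation}
where $S$ is as in Lemma \ref{var}, with $T'=T_c$, $t=2\pi T_cy$ and $t'=2\pi T_cy'$.

\subsubsection{Counting the active cells}
A \emph{point} of a cell is a primitive vector of $\Lambda$ that lies in the box and in the class $\vm_0$. We first show that every cell has many points.

Take a basis $(c_1,c_3),(0,c_2)$ of $\Lambda$ with $c_1c_2=|c|$, and let $(x,y)$ be the coordinates in this basis. The class $\vm_0$ prescribes $(x,y)$ modulo $D_1$, with $(x,y,D_1)=1$. The box allows $\asymp M/(T_cc_1D_1)$ values of $x$. For each of them it allows $\asymp M/(T_cc_2D_1)$ values of $y$. Both numbers are
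\[
\gg\frac X{MTD_1}=\frac{Q^2}{M\Delta^2Hv^2}\ge\frac{Q^{1/5}}{HV^2},
\]
by (II). Sieving $y$ by the primes dividing $x$, we see that the number of points is
\begin{equation}\label{lower}
\gg\frac{M^2}{T_c^2|c|D_1^2\log Q}\gg H^{-O(1)}\frac{|c|\cF^2}{M^2\Delta^2}.
\end{equation}

Now take an active cell, and fix $\vz,\vz'$ that give a non-zero term of $\mathcal P$ somewhere in its box. Since $B_0$ is large, $q$ and $q'$ vary by at most $Q/T$ over the box. So each point of the cell gives a tuple $(a/q,a'/q',\vm,\vb)$, modulo translation, in which the fractions are reduced, $m,m'\asymp M$, and
\[
q\equiv q'\equiv r_0\bmod D,\qquad|q-Q|,|q'-Q|\le2Q/T,\qquad|h|\ll Q^2/X,\qquad|k|,|k'|\le K .
\]
Each tuple arises from $O(1)$ cells, and we now count the tuples.

Given $q,q'$ and $h\ne0$, there are at most $(q,q')$ pairs of fractions, and there are none unless $(q,q')\mid h$. If $h=0$, the two fractions are equal. So the number of pairs of fractions is
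\[
\ll(Q/\Delta)^2Q^2/X+\cF\ll H\cF .
\]
Given $a/q$ and $k$, the integer $m$ is fixed modulo $q$, and $m$ determines $b$. The same holds for $m'$ and $b'$. The number of tuples is therefore $\ll H\cF K^2(1+M/Q)^2$. Comparing this with \eqref{lower}, we get
\begin{equation}\label{count}
\sum_{\text{active cells}}|c|\ll H^{O(1)}K^2(1+M/Q)^2M^2\Delta^2/\cF .
\end{equation}

\subsubsection{Conclusion}
By Lemma \ref{var}, the sum of $|S|^2/|c|$ over all cells is $\preceq1$. By \eqref{count} and the Cauchy--Schwarz inequality, \eqref{cells} is
\[
\ll H^{O(1)}NK\Big(1+\frac MQ\Big)\frac{M\Delta}{\sqrt{\cF}}\ll H^{O(1)}\cF\,\frac{(M+Q)^2\Delta^{5/2}}{Q^3}.
\]
By (II), this is $\ll\cF$ once $\delta$ is small enough. This proves \eqref{goal2}, and with it Proposition \ref{key}. \qed

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $1<\vartheta<\frac32-\frac54\eta$. Let $P\in C_c^\infty(\RR)$ be real, with $P(0)=1$ and $P(v)=0$ for $v\ge\vartheta$. We use a smooth form of the Iwaniec--Sarnak mollifier,
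\[
\mathcal M(\chi)=\sum_m\frac{\mu(m)\chi(m)}{\sqrt m}P([m]).
\]

For the second moment, insert \eqref{afe} and detect the parity by $\frac12(1\pm\chi(-1))$. Apply smooth dyadic partitions of unity to $n_1,n_2,m_1,m_2$. The pieces with $N_1N_2>QZ$ are negligible. In the others, move the integral defining $\mathcal Z_{\mathfrak a}$ to $\operatorname{Re}s=1/\log Q$ and truncate it at height $Z$. The factors $n_j^{-s}$ and $q^s$ can then be absorbed into the admissible functions and into $W$. These steps cost a factor $(\log Q)^{O(1)}$.

By symmetry we may assume $N_2\le N_1$. Then $N_2\le(QZ)^{1/2}$ and $N_2M_2\le Q^{1/2+\vartheta}Z$. Our choice of $\vartheta$ puts us in case (II) of Proposition \ref{key}. The terms carrying $\chi(-1)$ have no diagonal, and \eqref{diag2} gives
\[
\EE\,|L(\tfrac12,\chi)\mathcal M(\chi)|^2=1+\int_0^\vartheta P'(v)^2\dd v+o(1).
\]

For the first moment, cut off the series for $L(\frac12,\chi)$ smoothly at $n\le QZ$. By Poisson summation the error is negligible. Proposition \ref{key} with $G=1$ gives $\EE\,L(\frac12,\chi)\mathcal M(\chi)=1+o(1)$.

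We can make $\int_0^\vartheta P'^2$ arbitrarily close to $1/\vartheta$. The Cauchy--Schwarz inequality then gives $\mathfrak p(\cQ)\ge\vartheta/(1+\vartheta)-\varepsilon$ for large $Q$. Letting $\vartheta\to\frac32-\frac54\eta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\kappa=1-\eta$. Let $x$ run over the numbers $\gamma\log Q/2\pi$, where $\frac12+i\gamma$ is a zero of $L(s,\chi)$, and put $\cD(\phi)=\sum_x\phi(x)$. In this proof $\Lambda$ is the von Mangoldt function. For the fixed test functions used below, the explicit formula (see \cite{HR}) reads
\begin{equation}\label{explicit}
\cD(\phi)=\widehat\phi(0)-\frac1{\log Q}\sum_n\frac{\Lambda(n)}{\sqrt n}\Big(\chi(n)\widehat\phi([n])+\overline\chi(n)\widehat\phi(-[n])\Big)+o(1).
\end{equation}

\emph{Step 1: estimates that need no averaging over $q$.}
We have $|\sum^*_{\chi\bmod q}\chi(m)\overline\chi(n)|\le(m-n,q)$. So only diagonal terms contribute to the mean of the sum in \eqref{explicit} if its length is at most $Q^{2-\varepsilon}$. The same is true for its mean square if the length is at most $Q^{1-\varepsilon}$, and for its fourth moment if the length is $Q^{1/4}$.

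Let $\phi_\sigma(x)=(\sin\pi\sigma x/\pi\sigma x)^2$. Fix $\frac74<\sigma<2$, and put
\[
\mathcal Y=\sum_{x\ne0}\phi_\sigma(x),\qquad\mathcal N=\sum_x\frac1{1+x^2}.
\]
Then $\EE\,\cD(\phi_\sigma)=1/\sigma+o(1)$, so
\begin{equation}\label{old}
1-\mathfrak p(\cQ)\le1/\sigma-\EE\,\mathcal Y+o(1).
\end{equation}
Also $(1+x^2)^{-1}\ll\phi_{1/4}(x)+\phi_{1/4}(x-2)$, and so $\EE\,\mathcal N^4\ll1$ with an absolute constant.

Let $g$ be a real bump function on $[1+\frac\kappa4,1+\frac\kappa2]$ with $\int g^2=1$, obtained by rescaling a fixed function. Define $\phi_+$ by $\widehat{\phi}_+=g$, and put $\phi_-(x)=\phi_+(x)\e(-\sigma x)$. The support of $\widehat{\phi}_-$ lies in $(-1,0)$. By the prime number theorem,
\begin{equation}\label{minus}
\EE\,|\cD(\phi_-)|^2=\int(\sigma-u)g(u)^2\dd u+o(1)\le1-\frac\kappa4+o(1).
\end{equation}

\emph{Step 2: a lower bound for $\cD(\phi_+)$.}
Let $\varepsilon=\kappa/100$, and take $\delta$ as in Proposition \ref{key}. For a smooth real function $\Upsilon$, put
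\[
A_\Upsilon(\chi)=\sum_{n,m}\frac{\mu(m)\chi(nm)}{\sqrt{nm}}g([nm])\Upsilon([n]).
\]
Since $\Lambda=\mu*\log$, we have $\cD(\phi_+)=-A_\Upsilon+o(1)$ when $\Upsilon(u)=u$. Smooth sums of $\chi(n)$ over $n\ge Q^{1+\delta/2}$ are negligible. So the same formula holds for a function $\Upsilon_1$ that equals $u$ for $u\le1+\delta/2$ and vanishes for $u\ge1+\delta$.

Choose $\Upsilon_2$ vanishing for $u\ge1-\varepsilon$, with $0\le\Upsilon_2'\le1$ and $J:=\int_0^1\Upsilon_2'\ge1-2\varepsilon$. After a dyadic decomposition and Fourier inversion in $g$, case (I) of Proposition \ref{key} applies to $A_{\Upsilon_j}\overline{A_{\Upsilon_2}}$ for $j=1,2$. We have $\partial\big(g(u+v)\Upsilon(u)\big)=g(u+v)\Upsilon'(u)$. So \eqref{diag1} gives
\[
\EE\,A_{\Upsilon_1}\overline{A_{\Upsilon_2}}=J+o(1),\qquad\EE\,|A_{\Upsilon_2}|^2=\int_0^1\Upsilon_2'(u)^2\dd u+o(1)\le J+o(1).
\]
By the Cauchy--Schwarz inequality,
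\begin{equation}\label{plus}
\EE\,|\cD(\phi_+)|^2\ge1-\frac\kappa{50}-o(1).
\end{equation}

\emph{Step 3: conclusion.}
By \eqref{minus}, \eqref{plus} and the triangle inequality, $\EE\,|\cD(\phi_+-\phi_-)|^2\gg\kappa^2$ for large $Q$. On the other hand,
\[
|\phi_+(x)-\phi_-(x)|=2|\phi_+(x)\sin\pi\sigma x|,\qquad\phi_+(x)\ll\kappa^{1/2}(1+\kappa|x|)^{-2}.
\]
The difference vanishes at $x=0$, so the Cauchy--Schwarz inequality over the other zeros gives
\[
|\cD(\phi_+-\phi_-)|^2\ll\mathcal Y\sum_xx^2|\phi_+(x)|^2\ll\kappa^{-3}\mathcal Y\mathcal N .
\]
Since $\mathcal Y\ll\mathcal N$, it follows that
\[
\kappa^5\ll\EE\,\mathcal Y\mathcal N\ll(\EE\,\mathcal Y)^{1/2}(\EE\,\mathcal N^3)^{1/2}\ll(\EE\,\mathcal Y)^{1/2}.
\]
Thus $\EE\,\mathcal Y\gg\kappa^{10}$ for large $Q$, with an absolute implied constant. Taking $\sigma$ close enough to $2$ in \eqref{old} completes the proof.
\end{proof}

\end{document}
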